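\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent P r o o f. }
\newcommand{\epf}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\Large Geodesic segments between points at maximal distance}

\medskip
{\Large in spaces of non-positive curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{1. Introduction}
\medskip

Let $M$ be a closed manifold of dimension $n\ge2$ carrying a non-positively curved metric, which may be Riemannian or only locally CAT(0). Write $N(p,q)$ for the number of geodesic segments (shortest paths) from $p$ to $q$, and call $(p,q)$ {\sl diametral} if $d(p,q)=\diam M$. We show that, unless $M$ is flat, some diametral pair satisfies
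$$N(p,q)\ge 2n+2-r, \eqno(1)$$
where $r$ is the largest rank of a free abelian subgroup of $\pi_1(M)$ (Theorem 3.6). Here $1\le r\le n-1$, and the bound is optimal for every $n$ and every $r$, even among analytic metrics (Theorem 3.8). Thus there are $2n+1$ segments as soon as $\pi_1(M)$ contains no $\Z^2$, and a manifold on which no diametral pair has more than $n+2$ segments is flat.

We also treat arbitrary local maxima of the distance, in spaces which need not be compact and need not be manifolds. If $M$ is complete, locally compact, geodesically complete and non-positively curved in the sense of Busemann, then at every local maximum
$$N(p,q)\ge \dim_pM+\dim_qM+1-e, \eqno(2)$$
where $e$ is the local Hausdorff dimension of the set on which this maximum is attained (Theorem 3.2). In the CAT(0) case $e$ is an integer, and it can be positive only if there are Euclidean pieces arbitrarily close to $p$ (Theorem 3.3). In the Riemannian case (2) holds with $e$ replaced by the nullity of the Ricci tensor at either endpoint. For analytic metrics it holds with $e$ replaced by the dimension of the Euclidean de Rham factor (Theorem 3.4).

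The starting point is the paper of Horja [10]. He proved that $N(p,q)\ge2n+1$ at the local maxima of the distance on a negatively curved Riemannian manifold. In non-positive curvature he obtained the bound $n+1$, which flat tori attain. He asked for conditions under which the latter can be improved, for instance that the maximum be isolated. He also conjectured that both theorems hold on topological manifolds with a curvature bound in the metric sense (Remarks 3.10 and 3.11 of the arXiv version). The results above answer the question and prove the conjecture (Corollary 3.9).

Analogues in dimension two, with five segments, are due to O'Rourke and Schevon [18] for convex polyhedra and to Bae, Korman and Okamoto [1] for polygonal domains. Theorem 1 of [1] is the Euclidean model of our Proposition 3.1(ii). Both [10] and [1] argue with supporting hyperplanes, which we replace by the prolongation of geodesics. Local bi-Lipschitz embeddings by sufficiently many distance functions are known [16], [8]; what matters here is the number of functions. The proof of (1) uses the action of $\pi_1(M)\times\pi_1(M)$ on $\pi_1(M)$ and the dimensions of centralizers. This idea comes from work on topological complexity [7], [4], [6], [5], which concerns $M\times M$ as a whole and does not single out the diametral pairs.

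\head{2. Preliminaries}
\medskip

Our reference for metric geometry is [2]. Geodesics have constant, possibly zero, speed. A function is {\sl convex} (or {\sl affine}) if it is so along every geodesic. A geodesic space is a {\sl Busemann space} if $t\mapsto d(\alpha(t),\beta(t))$ is convex for any two geodesics $\alpha,\beta$. In such a space the segment $[x,y]$ is unique, local geodesics minimize, and balls are convex. CAT(0) spaces are Busemann spaces. We shall often use the following property of a convex function $f$:
\begin{quote}
$(*)$ if $y\ne y'$ and $f(y)\le f(y')$, then $f\ge f(y')$ on every prolongation of $[y,y']$ beyond $y'$, with strict inequality if $f(y)<f(y')$.
\end{quote}

Call a length space $M$ {\sl admissible} if it is complete, connected, locally compact, locally Busemann and not a point, and if every local geodesic extends to $\R$. By the Cartan--Hadamard theorem [2, II.4.1], its universal cover $X$ is a proper Busemann space, and $X$ is CAT(0) if $M$ is locally CAT(0). We denote the deck group by $\Gamma$, and the least covering dimension of a neighborhood of $p$ by $\dim_pM$.

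\head{Remark 2.1.} For topological manifolds without boundary the extension of geodesics is automatic (compare [2, II.5.12]). Indeed, if a segment $[x,y]\subset X$ had no prolongation beyond $y$, the geodesic contraction to $x$ would preserve $X\setminus\{y\}$, and the local homology of $X$ at $y$ would vanish.

\medskip
The Euclidean product $Y=X\times X$ is again a proper, geodesically complete Busemann space, whose geodesics are the pairs of geodesics. When studying a local maximum of $d:M\times M\to\R$ with value $\ell>0$, we put
$$f_\gamma(x,x')=d(x,\gamma x')-\ell,\qquad h=\min_{\gamma\in\Gamma}f_\gamma,\qquad S(y)=\{\gamma: f_\gamma(y)=h(y)\}.$$
The functions $f_\gamma$ are convex and $\sqrt2$-Lipschitz, and $h$ is the lift of $d-\ell$. If $y$ lies over $(p,q)$, the finite set $S(y)$ is in bijection with the segments from $p$ to $q$. Since the action is proper, $S(y')\subset S(y)$ for all $y'$ near $y$.

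The {\sl defect} $e(p,q)$ of a local maximum $(p,q)$ is the infimum of the Hausdorff dimensions of its neighborhoods in the level set $\{d=\ell\}$. A strict local maximum has defect $0$. If the maximum is not strict, then $(*)$, applied to all $f_\gamma$ with $\gamma\in S(y)$, gives non-trivial segments in $\{h=0\}$ arbitrarily close to $y$. The defect is then at least $1$.

\head{Lemma 2.2.} {\it If $M$ is admissible, every local maximum of a function $d(p,\cdot)$ is strict.}

\pf Near a lift $\tq$ of the maximum, the function is the least of finitely many functions $d(\tp_i,\cdot)$, all equal to $\ell$ at $\tq$. Suppose it equals $\ell$ at a nearby point $x''\ne\tq$, and prolong $[\tq,x'']$ slightly, to a point $x'$. Some $d(\tp_i,x')$ is at most $\ell$, so by convexity $d(\tp_i,\cdot)$ is constant on $[\tq,x']$.

It remains to see that if a point $o$ has the same distance $\ell$ from $x$, from $x'$ and from their midpoint $m$, then $x=x'$. Let $a$ be the midpoint of $[o,x]$. The Busemann property gives $d(a,m)\le\ell/2$, so $a$ is the midpoint of $[o,m]$. By symmetry it is also the midpoint of $[o,x']$. Thus $a$ has distance $\ell/2$ from $x$, $x'$ and $m$. Iterating, we get $d(x,x')\le2^{1-j}\ell$ for every $j$. \epf

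By an {\sl $m$-cell} we mean a Lipschitz map $g$ from an open subset of $\R^m$ to a metric space such that, for every $x$ in a set of positive measure, there is a norm $\|\cdot\|_x$ with
$$d(g(x+v),g(x+v'))=\|v-v'\|_x+o(|v|+|v'|). \eqno(3)$$
Kirchheim [12] showed that every Lipschitz map satisfies (3) almost everywhere with a seminorm. The product of an $m$-cell and an $m'$-cell is an $(m+m')$-cell. The next lemma follows ideas of Kleiner [13].

\head{Lemma 2.3.} {\it A closed ball $K\subset X$ of covering dimension $m$, $0<m<\infty$, contains the image of an $m$-cell.}

\pf Since $\dim K\ge m$, some continuous map $\phi:K\to\R^m$ has a stable value [11, Theorem VI.2]. This means that every continuous map uniformly close to $\phi$ takes that value; adding constants, we see that such a map covers a whole ball. By the Stone--Weierstrass theorem we may assume that $\phi$ is Lipschitz.

Take a finite open cover of $K$ of mesh less than $\eta$ whose nerve $P$ has dimension at most $m$, and let $\nu:K\to P$ be given by a partition of unity. Send each vertex of $P$ to a point of the corresponding open set, order the vertices, and extend over the simplices by successive geodesic coning. The resulting map $g:P\to K$ is Lipschitz on each simplex, by the Busemann property. Since balls are convex, $g\nu$ is $\eta$-close to the identity. For small $\eta$, therefore, $\phi g(P)$ contains a ball.

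By the area formula, $\phi g$ has invertible differential on a set of positive measure in some $m$-simplex. At almost all of these points (3) holds, and the seminorm is a norm because $\phi$ is Lipschitz. \epf

The next two lemmas concern CAT(0) spaces. We use the fact that $d(\alpha(t),z)^2-a^2t^2$ is convex along a geodesic $\alpha$ of speed $a$, and Reshetnyak's inequality
$$\bigl|d(x,z')^2+d(x',z)^2-d(x,z)^2-d(x',z')^2\bigr|\le2\,d(x,x')\,d(z,z'), \eqno(4)$$
which follows from the four-point condition [2, II.1.11]. A point of $X\times X$ is written $c=(c^-,c^+)$.

\head{Lemma 2.4.} {\it Let $X$ be CAT(0), and let $C\subset X\times X$ be a convex set on which $d(c^-,c^+)$ has the constant value $\ell$. Then $d(b^-,c^-)=d(b^+,c^+)$ for all $b,c\in C$. If $|bc|$ denotes this number, there is an affine function $a:C\to\R$ such that
$$d(b^-,c^+)^2=\ell^2+|bc|^2+2\bigl(a(c)-a(b)\bigr).$$}

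\pf Let $c_t$, $0\le t\le1$, be a geodesic in $C$ whose components have speeds $s_-$ and $s_+$. The function
$$\psi(t,t')=d(c_t^-,c_{t'}^+)^2+t(1-t)s_-^2+t'(1-t')s_+^2$$
is convex in each variable, so it is at most the bilinear function $\beta$ with the same values at the corners of the square. This inequality at $(\frac12,\frac12)$, together with (4), gives
$$2\ell^2+s_-^2+s_+^2\le\psi(0,1)+\psi(1,0)\le2\ell^2+2s_-s_+.$$
Hence $s_-=s_+$, and $\psi-\beta$ vanishes at the center. Being non-positive and separately convex, it vanishes everywhere. Define $\omega$ by
$$d(b^-,c^+)^2=\ell^2+|bc|^2+2\omega(b,c).$$
The identity $\psi=\beta$ then reads $\omega(c_t,c_{t'})=(t'-t)\,\omega(c_0,c_1)$. In particular $\omega$ is antisymmetric.

Fix $o\in C$. Applying (4) to $b^-,o^-,o^+,c^+$, we get
$$d(b^-,c^+)^2-\ell^2=2\omega(o,c)-2\omega(o,b)+O(|ob|^2+|oc|^2).$$
Let $b_0,\dots,b_J=b_0$ be points of $C$, and let $b_j(\lambda)$, $0\le\lambda\le1$, be the geodesic from $o$ to $b_j$. The function
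$$\lambda\mapsto\sum_j\bigl(d(b_j(\lambda)^-,b_{j+1}(\lambda)^+)^2-\ell^2\bigr)$$
is convex, and it is $O(\lambda^2)$ because the terms in $\omega$ cancel. It is therefore non-negative at $\lambda=1$:
$$\sum_j\bigl(|b_jb_{j+1}|^2+2\omega(b_j,b_{j+1})\bigr)\ge0.$$
Applied to finer and finer subdivisions of the sides of a triangle $obc$, this gives $\omega(o,b)+\omega(b,c)+\omega(c,o)\ge0$. Reversing the triangle gives equality. So $a=\omega(o,\cdot)$ satisfies $\omega(b,c)=a(c)-a(b)$, and it is affine by the formula for $\omega(c_t,c_{t'})$. \epf

The last lemma is a special case of a theorem of Hitzelberger and Lytchak [9].

\head{Lemma 2.5.} {\it A CAT(0) space with an injective affine map to $\R^k$ is isometric to a convex subset of a Euclidean space of dimension at most $k$.}

\pf Identify the space with its image, a convex set on whose square the metric is a convex function. For a relative interior point $x$, put $\|v\|_x=d(x,x+tv)/t$ with $t>0$ small. If $x'$ is another such point, write $x=(1-s)x'+sx''$ with $0<s<1$ and $x''$ in the set. Then
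$$d(x,x+(1-s)tv)\le(1-s)\,d(x',x'+tv),$$
so $\|v\|_x\le\|v\|_{x'}$. By symmetry $\|v\|_x$ does not depend on $x$. Thus the metric comes from a norm on the relative interior and, by continuity along segments, everywhere. A CAT(0) norm is Euclidean [2, II.1.14]. \epf

\head{3. Main results}
\medskip

The local estimates rest on a statement about finitely many convex functions.

\head{Proposition 3.1.} {\it Let $Y$ be any proper, geodesically complete Busemann space, and let $f_1,\dots,f_k$ be convex Lipschitz functions on $Y$ vanishing at $y_0$. Suppose that $h=\min f_i$ is non-positive on the open ball $B(y_0,R)$.

(i) If $y_0$ is a strict local maximum of $h$, then $(f_1-f_k,\dots,f_{k-1}-f_k)$ is a bi-Lipschitz embedding of a neighborhood of $y_0$ into $\R^{k-1}$.

(ii) If every neighborhood of $y_0$ contains the image of an $m$-cell, then $Z=B(y_0,R)\cap\{h=0\}$ has Hausdorff dimension at least $m-k+1$.}

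\pf (i) After decreasing $R$, there is $\delta>0$ with $h\le-2\delta$ on the sphere of radius $R$ about $y_0$. Take $y\ne y'$ in $B(y_0,R)\cap\{h>-\delta\}$, and prolong $[y,y']$ beyond $y'$ to a point $z$ of the sphere. For some $i$ we have $f_i(z)<f_i(y')-\delta$. As $d(y',z)\le2R$, convexity gives
$$f_i(y')-f_i(y)\le-\frac{\delta}{2R}\,d(y,y').$$
Exchanging $y$ and $y'$, we find $j$ with $f_j(y')-f_j(y)\ge\frac\delta{2R}d(y,y')$. So $f_j-f_i$ changes by at least $\delta\, d(y,y')/R$ between the two points.

(ii) We may assume that $s=m-k+1\ge1$. Let $g$ be an $m$-cell with image in $B(y_0,\epsilon)$, where $\epsilon<R/4$. By Rademacher's theorem there is a point $x$ at which (3) holds with a norm and all the $f_i\circ g$ are differentiable. Put $y=g(x)$. The $k$ differentials coincide on some subspace $L$ of dimension $s$; call their common restriction $\xi$. John's ellipsoid theorem gives a linear isomorphism $T:\R^s\to L$ with $|v|\le\|Tv\|_x\le\sqrt s\,|v|$. Composing with an orthogonal map, we arrange that $\xi\circ T\ge0$ on the half-ball
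$$D=\{v\in\R^s: v_1\ge0,\ |v|\le R/(2\sqrt s)\}.$$

For $v\in D$ and small $t>0$, choose a geodesic $c:[0,1]\to Y$ with $c(0)=y$ and $c(t)=g(x+tTv)$, and put $z_t(v)=c(1)$. The choice need not be continuous. By convexity,
$$d(z_t(v),z_t(v'))\ge\frac{d(g(x+tTv),g(x+tTv'))}t,$$
$$f_i(z_t(v))\ge f_i(y)+\frac{f_i(g(x+tTv))-f_i(y)}t .$$
The maps $z_t$ take values in a fixed compact ball. By Tychonoff's theorem they have a cluster point $z^\epsilon$ for pointwise convergence as $t\to0$. It satisfies
$$d(z^\epsilon(v),z^\epsilon(v'))\ge|v-v'|,\qquad h(z^\epsilon(v))\ge h(y),\qquad d(z^\epsilon(v),y)\le R/2.$$
A cluster point of the $z^\epsilon$ as $\epsilon\to0$ is a map $D\to Z$ which does not decrease distances. Its inverse maps a subset of $Z$ onto $D$ and is $1$-Lipschitz, so $Z$ has Hausdorff dimension at least $s$. \epf

\head{Theorem 3.2.} {\it Let $M$ be admissible, let $p,q\in M$ and put $N=N(p,q)$.

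(a) If $q$ is a local maximum of $d(p,\cdot)$, then a neighborhood of $q$ has a bi-Lipschitz embedding into $\R^{N-1}$. In particular $N\ge\dim_qM+1$.

(b) If $(p,q)$ is a local maximum of $d$, then
$$N\ge\dim_pM+\dim_qM+1-e(p,q).$$
If the maximum is strict, a neighborhood of $(p,q)$ in $M\times M$ has a bi-Lipschitz embedding into $\R^{N-1}$.}

\pf (a) Let $\tp_1,\dots,\tp_N$ be the lifts of $p$ nearest to a lift $\tq$ of $q$. By Lemma 2.2, Proposition 3.1(i) applies to the functions $d(\tp_i,\cdot)-d(p,q)$ on $X$.

(b) Let $y_0=(\tp,\tq)$ lie over $(p,q)$. By (a), $\dim_pM$ and $\dim_qM$ are finite; they are positive because balls contain segments. By Lemma 2.3, every neighborhood of $y_0$ contains the image of a cell of dimension $\dim_pM+\dim_qM$. Now apply both parts of Proposition 3.1 to the $f_\gamma$ with $\gamma\in S(y_0)$. \epf

\head{Theorem 3.3.} {\it Let $M$ be admissible and locally CAT(0), and let $(p,q)$ be a local maximum of $d$. Then $e=e(p,q)$ is an integer. If $e\ge1$, every neighborhood of $p$ contains either a subset isometric to a Euclidean ball of dimension $e+1$, or an open subset isometric to a Euclidean ball of dimension $e$.}

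\pf Let $B$ be a small open ball about a lift of $(p,q)$, with $h\le0$ on $B$. Put $Z=B\cap\{h=0\}$, and let $e'$ be its Hausdorff dimension. The set $Z$ is the union of the finitely many non-empty sets $Z_S=\{y\in Z:S(y)=S\}$. Among those of dimension $e'$, choose one for which $S$ is minimal under inclusion. Let
$$C_S=\{y\in B: f_\gamma(y)\le0\ \hbox{ for all }\gamma\in S\}.$$

We claim that the $f_\gamma$, $\gamma\in S$, vanish on the convex set $C_S$. Suppose that one of them is negative at $z\in C_S$. For each $y\in Z_S$, prolong $[z,y]$ beyond $y$. By $(*)$, the points just beyond $y$ lie in $Z'=\bigcup_{S'\subsetneq S}Z_{S'}$. So $Z_S$ is covered by the images of $Z'$ under the geodesic contractions towards $z$ with ratios $j/(j+1)$, $j\ge1$. These maps are Lipschitz, so $Z'$ is non-empty and has dimension $e'$. This contradicts the minimality of $S$.

Given $y\in Z_S$, take a ball $B'\subset B$ about $y$ on which $f_\gamma>0$ for all $\gamma\notin S$. Let $C$ be the intersection of $C_S$ with the concentric ball of half the radius. It is a convex neighborhood of $y$ in $Z_S$. For each $\gamma\in S$, Lemma 2.4 gives an affine function $a_\gamma$ on $C$ with
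$$d(b^-,\gamma c^+)^2=\ell^2+|bc|^2+2\bigl(a_\gamma(c)-a_\gamma(b)\bigr). \eqno(5)$$
These functions separate the points of $C$; otherwise (5) would make $h$ positive at a point $(b^-,c^+)$ of $B'$. By Lemma 2.5, $C$ with the metric $|bc|$ is a Euclidean convex set of dimension at most $|S|$. Countably many such sets cover $Z_S$, so one of them has dimension $e'$. Thus $e'$ is an integer for every small $B$. It follows that $e$ is an integer, and that $e'=e$ once $B$ is small enough.

Let $e\ge1$. Take $C$ of dimension $e$, an open Euclidean $e$-ball $D\subset C$, and its isometric copy $D^-=\{c^-:c\in D\}$ in $X$. If $w_\gamma\in\R^e$ is the gradient of $a_\gamma$, then (5) becomes
$$d(b^-,\gamma c^+)^2=|b-c-w_\gamma|^2+\ell^2-|w_\gamma|^2 .$$
The triangle inequality gives $|w_\gamma|\le\ell$.

Suppose that $|w_\gamma|<\ell$ for some $\gamma\in S$, and fix $c\in D$. The point $z=\gamma c^+$ has the same distances from the points of $D^-$ as a certain point of $\R^{e+1}\setminus\R^e$ has from those of $D$. In a triangle with apex $z$ and base in $D^-$, the base angles therefore equal the comparison angles [2, II.3.5], and the triangle is flat [2, II.2.9]. Hence the geodesic cone from $z$ over $D^-$ is isometric to a solid Euclidean cone of dimension $e+1$. Near its base it contains the required ball.

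Suppose instead that $|w_\gamma|=\ell$ for all $\gamma\in S$. Then, for $c\in D$, each segment $[c^-,\gamma c^+]$ begins inside $D^-$, in the direction $w_\gamma$. Let $x\in X$ be close to a point of $D^-$. Its nearest point in the closure of $D^-$ is some $c^-$ with $c\in D$. If $x\ne c^-$, the segment $[c^-,x]$ makes an angle of at least $\pi/2$ with every $[c^-,\gamma c^+]$, $\gamma\in S$ [2, II.2.4]. This gives $h(x,c^+)>0$, which is impossible. So $D^-$ is open in $X$. \epf

\head{Theorem 3.4.} {\it Let $M$ be a complete Riemannian $n$-manifold of non-positive curvature, and let $(p,q)$ be a local maximum of $d$. If $\nu(x)$ is the dimension of the kernel of the Ricci tensor at $x$, then
$$N(p,q)\ge2n+1-\min\{\nu(p),\nu(q)\}.$$
If the metric is analytic and the Euclidean de Rham factor of $X$ has dimension $\nu_0$, then $N(p,q)\ge2n+1-\nu_0$.}

\pf Let $y_0=(\tp,\tq)$ lie over $(p,q)$. The differentials at $y_0$ of the $f_\gamma$, $\gamma\in S(y_0)$, are linearly dependent, since otherwise all these functions could be increased at once. Their common kernel $E$ thus has dimension at least $2n+1-N(p,q)$.

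Let $0\ne(v,w)\in E$, and let $c=(c^-,c^+)$ be the geodesic with this initial velocity. For $\gamma\in S(y_0)$, the function $f_\gamma(c(t))$ is non-negative and non-decreasing for $t\ge0$. So on some interval $0<t<t_0$ the point $c(t)$ is a local maximum of $h$, the set $S=S(c(t))$ is constant, and $f_\gamma(c(t))=0$ for $\gamma\in S$. By Lemma 2.4, $|v|=|w|$, so $E$ projects injectively to $T_{\tp}X$.

Fix such a $t$, and let $u_\gamma$ be the direction at $c^-(t)$ of the segment to $\gamma c^+(t)$. The $u_\gamma$, $\gamma\in S$, span the tangent space, because a motion orthogonal to all of them would increase $h$. The second variation of the length of this segment along $c$ is zero. In non-positive curvature it is the integral of a sum of two non-negative terms, so the curvature term vanishes identically. In particular
$$\langle R(u_\gamma,\dot c^-)\dot c^-,u_\gamma\rangle=0\qquad(\gamma\in S).$$
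The symmetric operator $R(\cdot,\dot c^-)\dot c^-$ is semidefinite, so it annihilates every $u_\gamma$ and is zero. Letting $t\to0$, we get ${\rm Ric}(v,v)=0$. As the Ricci tensor is semidefinite, $v$ lies in its kernel. Hence $\dim E\le\nu(p)$, and likewise $\dim E\le\nu(q)$.

If the metric is analytic, then $f_\gamma\circ c$ vanishes on all of $\R$ for $\gamma\in S$. The lines $\gamma c^+$ are then parallel to $c^-$. The union of the lines parallel to $c^-$ is convex and splits as $\R\times X'$ [2, II.2.14]. It contains segments in the spanning directions $u_\gamma$, so it has interior points. On its interior the factor $\R$ defines a parallel vector field. On a simply connected analytic manifold the local holonomy group is the full holonomy group [14, Theorem II.10.8], so this field extends to a parallel field on $X$. Its integral curves are mutually parallel lines, and $c^-$ is one of them. Thus $v$ is tangent to the Euclidean factor, and $\dim E\le\nu_0$. \epf

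We turn to the diameter. In the next two statements $M$ is a closed, connected topological manifold of dimension $n\ge2$ with a locally CAT(0) length metric, and $M$ is {\sl not flat}, that is, $X$ is not isometric to $\R^n$. The group $\Gamma$ is infinite and torsion-free, and its abelian subgroups are finitely generated [2, II.7.6].

We use the flat torus theorem [2, II.7.1]. For a subgroup $A\cong\Z^j$, the set $\Min(A)$ where all elements of $A$ have minimal displacement is non-empty, closed and convex, and splits as $X'\times\R^j$. The group $A$ acts trivially on $X'$ and as a lattice of translations on $\R^j$, and its normalizer preserves the splitting. A flat of dimension $n$ would be open and closed in $X$. Hence the largest rank $r$ of an abelian subgroup of $\Gamma$ satisfies $1\le r\le n-1$.

The group $G=\Gamma\times\Gamma$ acts on $Y$, and on the set $\Gamma$ by $(a,b)\gamma=a\gamma b^{-1}$. We have $f_{g\gamma}(gy)=f_\gamma(y)$ for $g\in G$.

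\head{Proposition 3.5.} {\it If $y=(\tp,\tq)$ lies over a local maximum of $d$, the subgroup of $G$ fixing every element of $S(y)$ is free abelian of rank at most $r-1$.}

\pf After translating $y$ we may assume $1\in S(y)$. The subgroup is then isomorphic to the centralizer $A$ in $\Gamma$ of the group $H$ generated by $S(y)$.

We first show that every non-empty, closed, convex, $H$-invariant set $C\subset X$ contains a neighborhood of $\tp$. Let $\rho=d(\cdot,C)$ and $C'=\{\rho\le\rho(\tq)\}$. The closed convex set $C'$ contains $\gamma\tq$ for all $\gamma\in S(y)$. Suppose that points $x_j\notin C'$ converge to $\tp$. Prolong beyond $x_j$ the segment which joins its nearest point in $C'$ to $x_j$. Along this ray the distance from every point of $C'$ is non-decreasing. In the limit we get a ray from $\tp$ on which all $d(\cdot,\gamma\tq)$, $\gamma\in S(y)$, are at least $\ell$, contrary to Lemma 2.2.

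Thus $\rho\le\rho(\tq)$ near $\tp$, and by symmetry $\rho\le\rho(\tp)$ near $\tq$. So $\tp$ is a local maximum of $\rho$. Applying $(*)$ to a segment from $C$ to $\tp$, we see that $\rho(\tp)=0$. Hence $\rho$ vanishes near $\tp$, as asserted.

The intersection $C_0$ of all such sets $C$ is therefore non-empty, and it is $A$-invariant. For $a\in A$ the set $\Min(a)$ is one of the sets $C$, so $a$ has constant displacement on $C_0$. The isometries of a CAT(0) space with constant displacement form an abelian group [2, II.6.15]. As $A$ acts freely, $A\cong\Z^j$ for some $j$.

The group $H$ is not abelian, for otherwise it would preserve a flat, and this flat would have interior points. Let $g\ne1$ be a commutator in $H$. Since $H$ commutes with $A$, it acts by translations on the factor $\R^j$ of $\Min(A)$, and $g$ acts trivially there. No non-trivial power of $g$ lies in $A$, so $\langle A,g\rangle\cong\Z^{j+1}$ and $j\le r-1$. \epf

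\head{Theorem 3.6.} {\it Let $M$ be a closed, connected, locally CAT(0) topological manifold of dimension $n\ge2$ which is not flat, and let $r$ be the largest rank of a free abelian subgroup of $\pi_1(M)$. Then some diametral pair is joined by at least $2n+2-r$ geodesic segments.}

\pf Let $\ell=\diam M$, so that $h\le0$ on $Y$. Let $K\subset M\times M$ be the set of diametral pairs, $\widetilde K=\{h=0\}$ its preimage, and $k$ the maximum of $|S(y)|$ on $\widetilde K$. We shall factor the inclusion of a neighborhood of $K$ through a pair of spaces with no homology above degree $(k-1)+(r-1)$.

By compactness there is $\epsilon>0$ such that, at every point within distance $\epsilon$ of $\widetilde K$, at most $k$ of the numbers $f_\gamma-h$ are less than $\epsilon$. Choose an integer $m\ge2$ so large that
$$\widetilde U=\{h>-2\epsilon/m\}$$
lies within distance $\epsilon/6$ of $\widetilde K$, and put $\widetilde U'=\widetilde U\cap\{h<-\epsilon/m\}$. Let $U$ and $U'$ be the images of these sets in $M\times M$. The set $U\setminus U'$ is compact and contains $K$. By excision, the fundamental class of $M\times M$ shows that the map induced by inclusion,
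$$H_{2n}(U,U';\Z_2)\longrightarrow H_{2n}(M\times M,(M\times M)\setminus K;\Z_2), \eqno(6)$$
is not zero.

Let $P$ be the set of functions $s:\Gamma\to[0,1]$ which have maximum $1$, are non-zero on at most $k$ elements, and are at least $1/m$ on $S(y')$ for some $y'\in\widetilde K$. The hyperplanes $s_\gamma\in\frac1m\Z$ make $P$ a cube complex of dimension at most $k-1$, on which $G$ acts. Let $P'$ consist of those $s\in P$ for which the functions $f_\gamma$ with $s_\gamma>1-1/m$ are simultaneously negative somewhere in $Y$. The set of these $\gamma$ is constant on an open cube and can only shrink on its faces, so $P'$ is an invariant subcomplex. Define
$$W=\{(s,z)\in P'\times Y: f_\gamma(z)<0\ \hbox{ whenever }s_\gamma=1\}.$$

The fibres of $W\to P'$ are non-empty and convex, and a point of the fibre over $s$ belongs to the fibres over all nearby points. Over a finite subcomplex we can therefore patch constant local sections into a continuous section, by taking barycenters weighted by a partition of unity. The part of $W$ over this subcomplex contracts to the section along geodesics. Hence $W\to P'$ is a weak homotopy equivalence, and so is the inclusion $W\subset P'\times Y$. Since $G$ acts freely and properly on both spaces, the same holds for $W/G\subset(P'\times Y)/G$.

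For $y\in\widetilde U$ put
$$w_\gamma(y)=\max\Bigl\{0,\ 1-\frac{f_\gamma(y)-h(y)}\epsilon\Bigr\}.$$
If $y'\in\widetilde K$ is within $\epsilon/6$ of $y$, then $w_\gamma(y)\ge1/2$ for $\gamma\in S(y')$, because $f_\gamma-h$ is $2\sqrt2$-Lipschitz. So $w$ is a continuous equivariant map $\widetilde U\to P$. If $y\in\widetilde U'$ and $w_\gamma(y)>1-1/m$, then $f_\gamma(y)<h(y)+\epsilon/m<0$. Thus $(w(y),y)\in W$ for $y\in\widetilde U'$. On the other hand, $h(z)<0$ for every $(s,z)\in W$. The maps $y\mapsto(w(y),y)$ and $(s,z)\mapsto z$ therefore factor the inclusion in (6) as
$$(U,U')\longrightarrow\bigl((P\times Y)/G,\ W/G\bigr)\longrightarrow\bigl(M\times M,(M\times M)\setminus K\bigr).$$
It follows that
$$H_{2n}\bigl((P\times Y)/G,(P'\times Y)/G;\Z_2\bigr)\ne0.$$

As $Y$ is contractible, this is the equivariant homology group $H^G_{2n}(P,P';\Z_2)$. The equivariant homology is the limit of a spectral sequence with
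$$E^1_{ij}=\bigoplus_\sigma H_j(G_\sigma;\Z_2),$$
where $\sigma$ runs over representatives of the orbits of $i$-cubes not in $P'$, and $G_\sigma$ is the stabilizer [3, VII.7]. The group $G_\sigma$ permutes the finite support of the interior points of $\sigma$, and this support contains some $S(y')$ with $y'\in\widetilde K$. By Proposition 3.5, $G_\sigma$ has a free abelian subgroup of finite index and of rank at most $r-1$. Being torsion-free, it has cohomological dimension at most $r-1$ [3, VIII.3.1]. Hence $2n\le(k-1)+(r-1)$. \epf

To show that the bounds are attained we need a general position statement.

\head{Proposition 3.7.} {\it Let $B'\to B$ be a regular covering of closed hyperbolic manifolds of dimension $b\ge2$, with finite deck group $F$. There are metrics on $B$, arbitrarily $C^4$-close to the hyperbolic metric $g_0$, whose lifts to $B'$ satisfy
$$\sum_{a\in F}\bigl(N(x,ay)-1\bigr)\le2b \eqno(7)$$
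whenever $x,y\in B'$ have different images $\bar x,\bar y$ in $B$.}

\pf We consider negatively curved metrics $g_u=\exp(2u)g_0$ with $|u|\le1$. There is a bound $L$, independent of $u$, $x$ and $y$, for the total length of the segments from $x$ to the points of $Fy$. Call such a segment {\sl tied} if another segment has the same endpoints. A tied segment has no minimizing prolongation at either end. Consequently the projections to $B$ of the tied segments have pairwise different initial directions, and pairwise different final directions.

Let $\mu_\sigma$ be the image in $B$ of arc length on a tied segment $\sigma$, and suppose that $\sum c_\sigma\mu_\sigma=0$ is a non-trivial relation. Let $c_\sigma\ne0$, and let $v$ be the initial direction of $\sigma$. Compare the multiplicities on the two sides of $\bar x$ along the geodesic tangent to $v$. A passage through $\bar x$ contributes equally to both sides, and no segment ends over $\bar x$. So there is a tied segment $\sigma'$ with initial direction $-v$ and $c_{\sigma'}=c_\sigma$. The same argument applies at $\bar y$.

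The segments occurring in the relation thus join up to closed geodesics of $B$, of length at most $L$, along each of which the coefficient is constant. Coefficients of both signs occur, so there are at least two such chains. Hence the relation involves at least four segments, and both $\bar x$ and $\bar y$ are transverse crossings (possibly self-crossings) of closed geodesics of length at most $L$.

Let $\mathcal G$ be the finite family of closed $g_0$-geodesics of length at most $3L$, and $Q$ the finite set of their transverse crossings. Let $V$ be the separable Banach space of $C^4$ functions whose normal derivative vanishes along every member of $\mathcal G$. It is an algebra containing the constants and all sufficiently small radial bump functions, so it is dense in $C^0(B)$. For small $u\in V$ the members of $\mathcal G$ are $g_u$-geodesics. They include all closed $g_u$-geodesics of length at most $L$, since a free homotopy class contains only one. Therefore the $\mu_\sigma$ are linearly independent functionals on $V$, unless both $\bar x$ and $\bar y$ lie in $Q$. Even in that case no two of them are equal.

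In the universal cover, the $g_u$-distance $d_u$ between distinct points is a $C^1$ function of $u$ and the points. Its differential with respect to $u$ is the measure of the segment joining them. Suppose that (7) fails at a pair with $\bar x,\bar y$ not both in $Q$. Then $(u,\tilde x,\tilde y)$ solves a system of $2b+1$ equations
$$d_u(\tilde x,\gamma_j\tilde y)=d_u(\tilde x,\gamma_j'\tilde y),\qquad\gamma_j,\gamma_j'\in\pi_1(B),$$
with independent differentials. For each of these countably many systems, the solutions with independent differentials form a $C^1$ submanifold of codimension $2b+1$ in $V\times\mathbb H^b\times\mathbb H^b$. Its projection to $V$ is Fredholm of index $-1$, and so has meagre image by the Sard--Smale theorem [19].

For the countably many pairs lying over two distinct points of $Q$, a single tie is already an equation in $u$ with non-zero differential. This also happens only for a meagre set of $u$. Any small $u$ outside these meagre sets gives a metric with the required property. \epf

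\head{Theorem 3.8.} {\it For all $n\ge2$ and $0\le e\le n-2$ there is a closed analytic Riemannian $n$-manifold of non-positive curvature on which every diametral pair has defect $e$ and is joined by exactly $2n+1-e$ geodesic segments. For this manifold $\nu\equiv\nu_0=e$ and $r=e+1$. Thus it gives equality in Theorems 3.2(b), 3.4 and 3.6.}

\pf Put $b=n-e\ge2$. Let $\Lambda\subset\R^e$ be the lattice whose Voronoi cells are permutohedra, so that every point has at most $e+1$ nearest lattice points. By compactness there is $\eta>0$ such that each of the sets
$$\{\lambda\in\Lambda:|\theta-\lambda|^2\le d(\theta,\Lambda)^2+\eta\},\qquad\theta\in\R^e, \eqno(8)$$
has at most $e+1$ elements. These sets have bounded diameter. So there is a homomorphism $\lambda\mapsto\bar\lambda$ of $\Lambda$ onto a finite cyclic group $F$ which is injective on each of them. (For $e=0$, both $\Lambda$ and $F$ are trivial.)

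There is a closed hyperbolic $b$-manifold with first Betti number at least $2$ [17], [15]. Let $\widehat B$ be a connected regular covering of it with group $\Z^2$, and put
$$B=\widehat B/(j\Z\times\Z),\qquad B'=\widehat B/(j\Z\times|F|\Z).$$
Each element of $\Z^2$ commutes with a cocompact group of isometries of $\widehat B$, so it has bounded displacement. Hence the largest displacement $\delta$ of an element of the deck group $F$ of $B'\to B$ is bounded independently of $j$, while $\diam B\to\infty$. Fix $j$ with $\diam B>\delta$. Then perturb the metric as in Proposition 3.7, keeping this inequality and the negative curvature.

Choose $R$ with $R^2\eta>(\diam B')^2$, and let $M$ be the quotient of $B'\times\R^e$ by the action $\lambda(x,\theta)=(\bar\lambda x,\theta+R\lambda)$ of $\Lambda$. The squared distance between the classes of $(x,\theta)$ and $(y,\theta')$ is
$$\min_{\lambda\in\Lambda}\bigl(d(x,\bar\lambda y)^2+|\theta-\theta'-R\lambda|^2\bigr).$$
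Let $\rho$ be the covering radius of $\Lambda$. If $x$ and $y$ have the same image in $B$, this minimum is at most $\delta^2+R^2\rho^2$, whereas $(\diam M)^2\ge(\diam B)^2+R^2\rho^2$. So (7) applies at every diametral pair. By the choice of $R$, the minimizing $\lambda$ lie in one of the sets (8). There are at most $e+1$ of them, and their images in $F$ are distinct. Summing over these $\lambda$, we find that the number of segments is
$$\sum_\lambda N(x,\bar\lambda y)\le e+1+2b=2n+1-e.$$

This upper bound at diametral pairs survives a $C^2$-small change of the metric of $B$. Indeed, limits of diametral pairs are diametral, and deck transformations which realize the distance along a sequence realize it in the limit. We may therefore take the metric analytic.

The universal cover of $M$ is the product of a negatively curved manifold with $\R^e$, so $\nu\equiv\nu_0=e$, and Theorem 3.4 gives the opposite inequality. The group $\pi_1(B')\times\Z^e$ has finite index in $\pi_1(M)$, so $r=e+1$. The defect is at least $e$ by Theorem 3.2. It is at most $e$ by Theorem 3.3, since Euclidean balls in $M$ have dimension at most $e+1<n$. \epf

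A space of curvature at most $\kappa<0$ in the metric sense contains no Euclidean disc. So Remark 2.1 and Theorems 3.2 and 3.3 give the statement conjectured in [10].

\head{Corollary 3.9.} {\it Let $M$ be a connected topological manifold of dimension $n\ge2$ with a complete, locally CAT($\kappa$) length metric, $\kappa\le0$. Then $N(p,q)\ge n+1$ at every local maximum $q$ of $d(p,\cdot)$, and $N(p,q)\ge2n+1$ at every strict local maximum of $d$. If $\kappa<0$, every local maximum of $d$ is strict.}

\medskip
The two ends of the range $1\le r\le n-1$ in Theorem 3.6 give the following.

\head{Corollary 3.10.} {\it Let $M$ be a closed, connected, locally CAT(0) manifold of dimension $n\ge2$. If $M$ is not flat, some diametral pair is joined by at least $n+3$ geodesic segments. If $\pi_1(M)$ contains no $\Z^2$, some diametral pair is joined by at least $2n+1$. Both numbers are optimal.}

\head{Remark 3.11.} The second assertion of Corollary 3.10 applies to every non-positively curved metric on a closed manifold which admits a negatively curved one, however large its flat regions are. For example, it gives five segments on every translation surface of genus at least two. By Theorem 3.4, the bound $2n+1$ also holds at all local maxima on a locally symmetric manifold of non-compact type, whatever its rank.

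\head{Remark 3.12.} Theorem 3.2 needs the extension of geodesics, as a closed Euclidean disc shows. Its estimate is also attained for $e=n$, by the torus $\R^n/\Lambda$ with $\Lambda$ the permutohedral lattice. The proof of Theorem 3.6 uses the fundamental class of $M\times M$, and we do not know whether that theorem extends to compact admissible spaces which are not manifolds.

\head{References}
\medskip

[1] S.W. Bae, M. Korman \& Y. Okamoto, {\it The geodesic diameter of polygonal domains}, Discrete Comput. Geom. {\bf 50} (2013) 306--329; arXiv:1001.0695.

[2] M.R. Bridson \& A. Haefliger, {\it Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., Vol. 319, Springer, Berlin, 1999.

[3] K.S. Brown, {\it Cohomology of groups}, Graduate Texts in Math., Vol. 87, Springer, New York, 1982.

[4] A. Dranishnikov, {\it On topological complexity of hyperbolic groups}, Proc. Amer. Math. Soc. {\bf 148} (2020) 4547--4556.

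[5] A. Dranishnikov, {\it On distributional topological complexity of groups and manifolds}, arXiv:2509.16759.

[6] A. Espinosa Baro, M. Farber, S. Mescher \& J. Oprea, {\it Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions}, arXiv:2312.01124.

[7] M. Farber \& S. Mescher, {\it On the topological complexity of aspherical spaces}, J. Topol. Anal. {\bf 12} (2020) 293--319.

[8] T. Fujioka \& S. Gu, {\it Finsler structure of Busemann G-spaces}, arXiv:2606.13346.

[9] P. Hitzelberger \& A. Lytchak, {\it Spaces with many affine functions}, Proc. Amer. Math. Soc. {\bf 135} (2007) 2263--2271.

[10] P. Horja, {\it On the number of geodesic segments connecting two points on manifolds of non-positive curvature}, Trans. Amer. Math. Soc. {\bf 349} (1997) 5021--5030; arXiv:dg-ga/9502009.

[11] W. Hurewicz \& H. Wallman, {\it Dimension theory}, Princeton Univ. Press, Princeton, 1941.

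[12] B. Kirchheim, {\it Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. {\bf 121} (1994) 113--123.

[13] B. Kleiner, {\it The local structure of length spaces with curvature bounded above}, Math. Z. {\bf 231} (1999) 409--456.

[14] S. Kobayashi \& K. Nomizu, {\it Foundations of differential geometry}, Vol. I, Interscience, New York, 1963.

[15] A. Lubotzky, {\it Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups {\bf 1} (1996) 71--82.

[16] A. Lytchak \& K. Nagano, {\it Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. {\bf 29} (2019) 295--342.

[17] J.J. Millson, {\it On the first Betti number of a constant negatively curved manifold}, Ann. of Math. {\bf 104} (1976) 235--247.

[18] J. O'Rourke \& C. Schevon, {\it Computing the geodesic diameter of a 3-polytope}, Proc. 5th ACM Symposium on Computational Geometry (1989) 370--379.

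[19] S. Smale, {\it An infinite dimensional version of Sard's theorem}, Amer. J. Math. {\bf 87} (1965) 861--866.

\end{document}
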